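# Nesting Mechanism for d-wave Superconductors that Preempts the Spin Density Wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** A partially nested Fermi surface that also passes through saddle points is found to have a singlet $d_{x^2-y^2}$ instability at every sufficiently weak on-site repulsion $U$, even for perfect nesting, once the nested density of states exceeds an explicit threshold. The transition occurs at $\ln(t/T_c)\simeq C(t/U)^{2/3}$, whereas a spin density wave requires a logarithm of order $t/U$. The constant $C$ and the decline of $T_c$ with the nesting mismatch are obtained in closed form, with vertex corrections included to leading logarithmic accuracy. The law survives a nearest-neighbor repulsion up to $U/4$.

---

A repulsive interaction can bind Cooper pairs of finite angular momentum by polarizing the Fermi sea [1]. Spin fluctuations oppose isotropic pairing [2], but they favor a d-wave state in the Hubbard model [3]. For a generic band the effect is very weak, with $\ln(t/T_c)\propto(t/U)^2$ at small $U$ [4].

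Ruvalds, Rieck, Tewari, Thoma and Virosztek [5] proposed that nesting supplies the missing strength in the cuprates. From a Gaussian fit to the susceptibility they obtained a high d-wave $T_c$, which fell quickly as the nesting vector moved away from $\mathbf Q=(\pi,\pi)$. Their mechanism works only in a restricted range of $U$, because nesting also produces a spin density wave (SDW). They left the vertex and self-energy corrections open.

Later work confirmed this competition. For flat Fermi surface faces the parquet equations give an SDW, and pairing takes over when curvature cuts off the nesting [6,7]. For nested saddle points both channels become singular at $\ln(t/T)\propto(t/U)^{1/2}$, and the SDW leads at perfect nesting [8]. Pairing can overtake it in multi-pocket and hexagonal patch models, but the two vertices then diverge at a common scale and differ by numerical factors [9]. Saddle points without nesting have been studied in two-patch models [10,11].

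Here we separate the two instabilities parametrically. Nested arcs supply one logarithm to the pairing interaction, and saddle points that are *not* nested supply two logarithms to the pair propagator [12]. Pairing then requires $U^2\ln^3(t/T)\sim1$, while every density wave requires $U\ln(t/T)\sim1$. To our knowledge this regime and its solution are new. We draw on particle-particle screening of $U$ [13], on Son's reduction of a logarithmic kernel to a differential equation [14], and on the treatment of a single saddle by Ojajärvi *et al.* [15]. They also met an Airy equation, but found triplet pairing at $\ln(t/T_c)\propto(t/U)^2$.

We start from

$$H=\sum_{\mathbf k\sigma}E(\mathbf k)\,c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}+U\sum_i n_{i\uparrow}n_{i\downarrow}. \tag{1}$$

Here $E$ is a smooth quasiparticle band with square symmetry, measured from the Fermi level. As usual, a counterterm keeps the Fermi surface and the saddle energy fixed when $U$ is switched on. The band has two properties.

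First, its only critical points near the Fermi level are $\mathbf X=(\pi,0)$ and $\mathbf Y=(0,\pi)$, with

$$E(\mathbf X+\mathbf p)=E_0-t\left[(1-B)p_x^2-(1+B)p_y^2\right]+O(p^4),\qquad 0<|B|<1. \tag{2}$$

Since $B\ne0$, the asymptotes of the energy contours at $\mathbf X$ differ from those at $\mathbf Y$. Each saddle has a density of states $N\ln(t/|E-E_0|)$ per spin, where $N=1/(4\pi^2t\sqrt{1-B^2})$.

Second, away from the saddles the Fermi surface contains finitely many nested analytic arcs. Translation by $\mathbf Q$ brings each arc to a distance of order $\delta$ from a partner arc, with the occupied and empty sides exchanged. Perfect nesting means $\delta=0$, and flat faces with nesting vector $\xi\mathbf Q$ have $\delta\propto|1-\xi|$. No other arc is nested by $\mathbf Q$, and no nested arc is a straight segment parallel to an asymptote. The nested density of states is

$$\rho=\int_{\rm arcs}\frac{d\ell}{2\pi^2(v+v')}, \tag{3}$$

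where $v$ and $v'$ are the Fermi velocities at partner points.

We set $t=1$ in estimates and define

$$\Lambda=\ln\frac tT,\qquad L=\ln\frac1\delta,\qquad M=\ln\frac{t}{|E_0|}. \tag{4}$$

We let $U\to0$ with $U^{2/3}\Lambda$, $U^{2/3}L$ and $U^{2/3}M$ fixed and positive, allowing $L$ and $M$ to be infinite. Then $U\Lambda\to0$ and $U\Lambda^2\to\infty$, while $U^2\Lambda^3$ stays finite. Single logarithms are perturbative, but Cooper ladders must be summed.

Near a saddle there are coordinates, with unit Jacobian at the origin, in which $E=E_0+xy/(2\pi^2N)$. We label states by $s=\ln(1/|\mathbf p|)$. The pair propagator, summed over frequency, is $\tanh(E/2T)/2E$. On each of the four Fermi lines leaving the saddle, the transverse integral covers $T<|E|<e^{-2s}$ and gives $\tfrac12N(\Lambda-2s)\,ds$. The Cooper weight of one saddle is therefore

$$m(s)\,ds=2N(\Lambda-2s)\,ds,\qquad 0<s<S=\tfrac12\min(\Lambda,M). \tag{5}$$

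Its total is $O(\Lambda^2)$, against $O(\Lambda)$ for the rest of the zone. All but a vanishing fraction of it has $\mathbf p$ directed along an asymptote and frequency $|\omega|\lesssim p^2$.

Now consider the pair bubble $\Pi$ at total momentum $\mathbf P$ and frequency $\Omega$. For small $\mathbf P$, let $\sigma$ be the least of $S$, $\ln(1/|\mathbf P|)$ and $\frac12\ln(1/|\Omega|)$. The integrand of ${\rm Re}\,\Pi$ is nonnegative, and the region $|x|,|y|\gg e^{-\sigma}$ alone contributes $N\sigma^2$ per saddle. When $\mathbf P$ is not small, and in particular near $\mathbf Q$, we have $\Pi=O(\Lambda)$. The ladder sum $\tau=U/(1+U\Pi)$ thus obeys

$$|\tau|\lesssim\frac{U}{1+U\sigma^2}\quad(\mathbf P\text{ small}),\qquad \tau=U+O(U^2\Lambda)\quad(\text{otherwise}). \tag{6}$$

The susceptibility $\chi$ has three singular parts that matter for scattering among the saddles.

The first comes from the arcs. Integration along the normal gives $2(v+v')^{-1}\ln[1/\max(|d|,T)]$, where $d$ is the local mismatch after a shift by $\mathbf Q+\mathbf q$. For $|\mathbf q|\ge e^{-S}$ along an asymptote, integration along the arcs then yields

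$$\chi_{\rm arc}(\mathbf Q+\mathbf q)\simeq\rho\,\min\!\left[\ln(1/|\mathbf q|),\,L\right]. \tag{7}$$

The second has both lines near one saddle, say $\mathbf Y$, whose quadratic form we call $e_Y$. We use

$$\frac{n(E)-n(E')}{E'-E}=-\int_0^1 d\lambda\; n'\big((1-\lambda)E+\lambda E'\big).$$

The interpolated band is again a saddle, shifted in energy by $\lambda(1-\lambda)e_Y(\mathbf q)$. If $\mathbf q$ lies along an asymptote of $\mathbf X$, then $|e_Y(\mathbf q)|\sim q^2$, and the density of states of that band gives

$$\chi_Y(\mathbf q)\simeq N\ln\frac1{|e_Y(\mathbf q)|}\simeq2N\ln\frac1{|\mathbf q|}. \tag{8}$$

Each octave of loop momentum above $|\mathbf q|$ contributes $O(1)$.

The third has one line near each saddle. The two quadratic forms have no common zero, so $|E|+|E'|\gtrsim p^2$, and each octave again contributes $O(1)$.

In all remaining loops at least one line is regular, which allows at most one logarithm. Hence $\chi=O(\Lambda)$ throughout the zone.

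We organize the vertex corrections by the parquet equations. Let $I=U+J$ be the vertex irreducible in the particle-particle channel. We verify self-consistently that the full vertex is

$$\Gamma=\tau+O(U^2\Lambda) \tag{9}$$

as long as $\Lambda$ stays a fixed fraction below its critical value.

Suppose that Eq. (9) holds. Each particle-hole rung then costs a factor $U\Lambda$. Consequently $J=O(U^2\Lambda)$, and its leading part is a single loop with two vertices $\tau$.

The frequency dependence of these vertices does not add a logarithm. Contour integration gives the Lindhard integrand weighted by on-shell vertices, plus terms in which the spectral density of one vertex is divided by two energy denominators. The latter have the phase space of the second-order correction to the quasiparticle weight, which is $O(U^2\Lambda^2)$ [15,16]. Multiplied by the other vertex they are $O(U^3\Lambda^2)$, which is negligible.

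Conversely, let $W$ be the pair propagator. The Bethe–Salpeter equation can be written exactly as

$$\Gamma=\tau+(1-\tau W)(J-J\mathcal GJ)(1-W\tau),\qquad \mathcal G=W^{1/2}\big(1+W^{1/2}IW^{1/2}\big)^{-1}W^{1/2}. \tag{10}$$

The factors $\tau W$ are bounded. So is the inverse in $\mathcal G$ above the instability at $\mathbf P=0$. To logarithmic accuracy a nonzero $\mathbf P$ or $\Omega$ only removes part of the support of $W$, which cannot spoil this bound. It follows that $J\mathcal GJ=O(U^4\Lambda^4)=O(U^2\Lambda)$, and Eq. (9) is recovered.

The self-energy changes the propagators by a relative amount $U^2\Lambda^2\to0$. Fully irreducible graphs begin at fourth order. By the standard parquet power counting [17] they carry only the overall logarithms, so they are $O(U^4\Lambda^2)$. Even a third logarithm would leave them negligible.

For opposite spins the surviving loop is the exchange graph

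$$J(k,k')=-T\sum_\omega\int\frac{d^2p}{(2\pi)^2}\,\tau(k+p)\,\tau(k'+p)\,G(p)\,G(p+k+k'). \tag{11}$$

Take $\mathbf k$ near $\mathbf X$. Unless $s$ and $s'$ nearly coincide, the small part $\mathbf q$ of the transfer lies along an asymptote, with $\ln(1/|\mathbf q|)\simeq\min(s,s')$. The frequency transfer is too small to affect Eqs. (7) and (8). There are three cases.

(i) If $\mathbf k'$ is near $\mathbf Y$ and $\mathbf p$ is on the arcs, neither vertex has small total momentum. The loop gives $\rho U^2\min(s,s',L)$.

(ii) If $\mathbf k'$ is near $\mathbf X$ and $\mathbf p$ is near $\mathbf Y$, both total momenta are near $\mathbf Q$. The loop gives $2NU^2\min(s,s')$.

(iii) In every other singular loop, $\mathbf p$ is near a saddle and at least one vertex has small total momentum. By Eq. (6), the octaves above $|\mathbf q|$ contribute at most a constant times

$$\int_0^\infty\frac{U^2\,d\sigma}{1+U\sigma^2}=\frac\pi2\,U^{3/2}.$$

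The remaining momenta have weight $O(\Lambda)$ and $|\tau|\lesssim\Lambda^{-2}$, so they add $O(U^{5/3})$. Both terms are small compared with $U^2\Lambda\sim U^{4/3}$.

Case (iii) is where vertex corrections are essential, since bare second-order theory would retain these loops. Reference [15] reports that the leading screening logarithm cancels in a graph for the uniform susceptibility. No such cancellation is possible in the term estimated here, because the Lindhard weight and the static $\Pi$ are both positive.

A $d_{x^2-y^2}$ gap equals $\Delta(s)$ near $\mathbf X$ and $-\Delta(s)$ near $\mathbf Y$. The bare $U$ drops out, and the gap equation becomes

$$\Delta(s)=U^2\int_0^S\big[\rho\min(s,s',L)-2N\min(s,s')\big]\,\Delta(s')\,m(s')\,ds'. \tag{12}$$

The exceptional pairs of states, such as those with $s\approx s'$, have a vanishing fraction of the weight and a kernel $O(U^2\Lambda)$. States away from the saddles couple with operator norm $O(U^2\Lambda^{5/2})=O(U^{1/3})$. Neither affects the limiting eigenvalues.

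No other channel competes. The leading kernel depends only on $s$ and on the choice of saddle, so it annihilates triplet, $d_{xy}$ and g-wave gaps. In the s-wave channel the bare term and the two minimum kernels are all positive semidefinite, and hence repulsive. Every spin or charge ladder has expansion parameter $U\Lambda=O(U^{1/3})$. At the pairing transition the SDW susceptibility therefore still has its free value to leading order, even for $\delta=0$.

We now solve Eq. (12) exactly. Put

$$a=(\rho-2N)U^2,\qquad b=2NU^2,\qquad \kappa=Na,$$

and let $c(s)=a$ for $s<L$ and $c(s)=-b$ for $s>L$. The kernel is then $\int_0^{\min(s,s')}c$. With $F(s)=\int_s^Sm\Delta$, its quadratic form is $\int_0^ScF^2$. It has a positive eigenvalue if and only if

$$\rho>2N. \tag{13}$$

We assume this from now on. Equation (12) is equivalent to

$$\Delta'=cF,\qquad F'=-m\Delta,\qquad\Delta(0)=0,\qquad F(S)=0. \tag{14}$$

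Writing $F/\Delta=\tan\phi$ gives

$$-\phi'=m\cos^2\phi+c\sin^2\phi,\qquad\phi(S)=0. \tag{15}$$

The angle $\phi$ is positive for $s<S$, since $-\phi'=m>0$ wherever it vanishes. By comparison of solutions, $\phi(0)$ increases strictly with $\Lambda$ and is nondecreasing in $L$ and $M$. It tends to zero with $\Lambda$. It grows without bound as $\Lambda\to\infty$, because $c>0$ and $m\to\infty$ on a fixed interval.

There is thus a unique $\Lambda_c$ with $\phi(0)=\pi/2$. For smaller $\Lambda$ no eigenvalue equals one, so by continuity all eigenvalues lie below one. Hence $\ln(t/T_c)\simeq\Lambda_c$.

In the variable $u=\Lambda/2-s$, Eq. (14) reads $\Delta_{uu}+4Nc\,u\,\Delta=0$ on each interval of constant $c$. For perfect nesting and $E_0=0$, the solution with $\Delta_u=0$ at $u=0$ is

$$\Delta\propto u^{1/2}J_{-1/3}\!\left(\tfrac43\kappa^{1/2}u^{3/2}\right). \tag{16}$$

It must vanish at $u=\Lambda/2$. In terms of the first zero $j\approx1.866$ of the Bessel function $J_{-1/3}$, this gives our main result:

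$$\boxed{\;\ln\frac t{T_c}\simeq\Lambda_0=\left(\frac{9j^2}{2\kappa}\right)^{1/3}\approx\frac{2.50}{\left[N(\rho-2N)U^2\right]^{1/3}}\;} \tag{17}$$

The same value holds whenever $L\ge\Lambda_0/2$ and $M\ge\Lambda_0$, because Eq. (12) is then unchanged. So $T_c$ has a plateau as a function of the nesting vector. To logarithmic accuracy the plateau extends to $\delta\sim(T_c/t)^{1/2}$, far beyond the thermal mismatch $T_c/t$. The reason is that a saddle electron of energy $T_c$ has momentum at least of order $(T_c/t)^{1/2}$.

Beyond the plateau $T_c$ decreases strictly, by Eq. (15). For $L<S$, set $\alpha=(4Na)^{1/3}$, $\beta=(4Nb)^{1/3}$ and $u_S=\Lambda/2-S$. The solutions that satisfy the two boundary conditions are

$$f(u)={\rm Ai}(-\alpha u)\,{\rm Bi}(-\alpha\Lambda/2)-{\rm Bi}(-\alpha u)\,{\rm Ai}(-\alpha\Lambda/2),$$

$$g(u)={\rm Ai}(\beta u)\,{\rm Bi}'(\beta u_S)-{\rm Bi}(\beta u)\,{\rm Ai}'(\beta u_S).$$

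Continuity of $\Delta$ and $\Delta'/c$ shows that $\Lambda_c$ is the smallest root of

$$b\,f'g+a\,fg'=0\qquad\text{at }u=\Lambda/2-L. \tag{18}$$

For $L\ge S$ the condition is simply $f'(u_S)=0$.

The rate of the decline can be bounded in elementary terms. Suppose that $R=\min(L,M/2)<\Lambda_0/2$. The function $z=\tan\phi$ obeys $-z'=m+cz^2$. On $[R,S]$ we have $c=-b$ and $m\le m(0)$, so $0\le z(R)\le[m(0)/b]^{1/2}$. At $\Lambda_c$ the function $z$ diverges exactly at $s=0$, which means

$$R=\int_{z(R)}^\infty\frac{dz}{m+az^2},\qquad m(R)\le m\le m(0).$$

Inserting the extreme values of $z(R)$ and $m$ gives

$$\frac{\theta^2}{2\kappa R^2}\;\le\;\Lambda_c\;\le\;2R+\frac{\pi^2}{8\kappa R^2},\qquad\sin^2\theta=\frac{2N}\rho,\quad 0<\theta<\frac\pi2. \tag{19}$$

For $E_0=0$ and $\kappa L^3\ll1$, the function $z$ relaxes to $(m/b)^{1/2}$ on $[L,S]$, and $m(L)/m(0)\to1$. The lower bound is then attained asymptotically:

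$$\ln\frac t{T_c}\simeq\frac{\theta^2}{2N(\rho-2N)\,U^2\ln^2\delta}. \tag{20}$$

This is an analytic form of the sharp drop with nesting vector seen in Ref. [5]. For rigid-band doping we have $L\simeq M$ and $z(R)=0$. The upper bound is then attained in the same limit, and $\Lambda_c\simeq\pi^2/(2\kappa M^2)$.

The threshold (13) is easily met. Write $c_x=\cos k_x$ and $c_y=\cos k_y$, and consider

$$E=-2t\left[c_x+c_y-B\,h(1+c_xc_y)\right]. \tag{21}$$

The choice $h(r)=r$ is the band of Ref. [5] at Van Hove filling. Take instead a smooth $h$ with $h=r$ near $r=0$, with $0<h\le r$ for $0<r<\cos^2w$, and with $h=0$ for $r\ge\cos^2w$, where $0<w<\pi/2$. The saddles are unchanged, and a fraction $2w/\pi$ of each side of the square $|k_x|+|k_y|=\pi$ becomes a perfectly nested face.

On these faces $v=2\sqrt2\,t|\sin k_x|$, so Eq. (3) gives $\rho={\rm artanh}(\sin w)/(\pi^2t)$. For the value $B=0.165$ of Ref. [5], the threshold is passed when the faces cover more than about 31% of the square.

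Hopping of finite range also suffices. For $0<\gamma<1$ and $2\sqrt\gamma>|B|(1+\gamma)$, the band

$$E=-2t\,(c_x+c_y-Bc_xc_y-B)\,\frac{\gamma-c_xc_y}{1+\gamma} \tag{22}$$

has the saddles (2) and two perfectly nested pockets on $c_xc_y=\gamma$. With $\zeta=c_x+c_y$,

$$\rho=\frac{2(1+\gamma)}{\pi^2t}\int_{2\sqrt\gamma}^{1+\gamma}\frac{d\zeta}{\zeta\sqrt{(\zeta^2-4\gamma)\,[(1+\gamma)^2-\zeta^2]}}=\frac1{2\pi t\sqrt\gamma}.$$

Thus $\rho/2N=\pi[(1-B^2)/\gamma]^{1/2}$, which exceeds 3 for $B=0.165$.

A nearest-neighbor repulsion $V$ is a severe test, since a value of order $U^2/t$ already removes the usual weak-coupling $d_{x^2-y^2}$ state [18]. We take $V/U$ fixed with $0<V<U/4$, so that the bare interaction is $\mathcal V(\mathbf q)=U+2V(\cos q_x+\cos q_y)$. At the saddles its pair matrix has eigenvalue $2U$ in the s channel and $8V$ in the d channel. Both are positive, so the screening bound (6) and the estimates that follow from it still hold.

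Cases (i) and (ii) now contain the exchange graph, two vertex graphs and the bubble. Their sum replaces $U^2$ by $x_1x_2+x_0(x_1+x_2)-2x_0^2$, where $x_0$ is the direct amplitude and $x_1,x_2$ are the exchange amplitudes. This combination is familiar from the two-patch equations [11].

In case (i), $x_0=\mathcal V(\mathbf Q)$, $x_1=\mathcal V(\mathbf p-\mathbf X)$ and $x_2=\mathcal V(\mathbf p-\mathbf Y)$. In case (ii), $x_0=\mathcal V(0)$ and $x_1=x_2=\mathcal V(\mathbf Q)$. With $d\rho$ denoting the measure in Eq. (3), we obtain $a=A-b$, where

$$A=\int d\rho\,\left[U^2+8V(U-4V)-4V^2(c_x-c_y)^2\right],\qquad b=2N\,(U^2-24UV-48V^2). \tag{23}$$

Since $(c_x-c_y)^2\le4$, we have $A\ge\rho(U+12V)(U-4V)>0$. It follows that

$$a\ge(\rho-2N)(U+12V)(U-4V)+64NUV.$$

So $a>0$ whenever Eq. (13) holds. Moreover $b<0$ for $V/U>(2/\sqrt3-1)/4\approx0.039$, and any amount of nesting is then enough.

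The first-order repulsion changes the boundary condition to $\Delta(0)=-8VF(0)$. Because $V\Lambda^2\to\infty$, this becomes $F(0)=0$, or $\phi(0)=\pi$. The gap avoids $V$ by changing sign along the Fermi lines, much as it does in frequency in the theory of Morel and Anderson [19].

The s channel has the same boundary condition, with $A$ replaced by $-A$. By Eq. (15) it becomes unstable later, if at all. The derivative of Eq. (16) is proportional to $uJ_{2/3}$ with the same argument. Therefore

$$\ln\frac t{T_c}\simeq\left(\frac{9j'^2}{2Na}\right)^{1/3}\approx\frac{3.72}{(Na)^{1/3}} \tag{24}$$

on the plateau, where $j'\approx3.376$ is the first positive zero of $J_{2/3}$.

For $b<0$, Eq. (24) applies with $a=-b$ even to the unmodified Van Hove band of Ref. [5], which has $\rho=0$. In that case the s and d states are degenerate at this order, and nested arcs are what select the d state.

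The scope of these results should be kept in mind. Equation (12) is a leading-logarithm result of the parquet expansion, and it relies on the usual power counting for fully irreducible graphs. Its solution is exact, but we have not given a constructive proof of long-range order, and $T_c$ denotes the scale of the pairing instability. The corrections vanish slowly, with case (iii) of relative order $(U/t)^{1/6}$. At the coupling used for Bi2212 in Ref. [5], $U\Lambda/t$ is not small, so we make no numerical claim for that material.

The analysis suggests a design rule. Without saddle points the induced pairing eigenvalue is at most of order $U^2\Lambda^2$, which reaches unity no sooner than the SDW scale $\Lambda\sim1/U$. With nested saddle points the SDW gains the second logarithm as well. Pairing pulls ahead when one part of the Fermi surface provides the nesting and another provides the large density of states. The weak repulsion then needs no lower bound, and the nesting need not be spoiled to keep magnetism away.
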